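\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[On a degenerate free boundary problem]{On a degenerate free boundary problem for three-dimensional plasma-vacuum interfaces and Helmholtz flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

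\begin{abstract}
We consider a vacuum magnetic field which is generated by prescribed currents and surrounded by a field-free plasma of constant pressure. The same equations describe steady irrotational flows with a free stream surface. We solve this problem in three dimensions without any symmetry. For every smooth link of coils and every sufficiently large pressure there is a solution with smooth free boundary, and this solution is the unique global minimizer of the associated non-convex energy. Moreover, every solution whose field lines have favourable curvature persists under all small perturbations of the data. Neither surface tension, nor analyticity, nor a Diophantine condition is required. The equation for the interface is not elliptic, and the proof rests on a nonlinear coercivity estimate which holds in Sobolev norms of arbitrarily high order.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

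Steady ideal flows bounded by a surface of constant pressure have been studied since Helmholtz and Kirchhoff. In the plane and under axial symmetry they have a stream function, which turns the question into a scalar problem of Bernoulli type and has led to an extensive existence theory, see for instance \cite{AC,ACF,BZ,GLS}. The same overdetermined problem appeared in plasma physics in the work of Berkowitz, Friedrichs, Goertzel, Grad, Killeen and Rubin \cite{Cusp}, as a model for the interface between a perfectly conducting plasma and the magnetic field of given coils. It also describes the electromagnetic shaping of liquid metals when surface tension is neglected \cite{HP89,HP91}.

Without symmetry the stream function is lost. In addition, the field lines on the interface have to form a foliation of a torus by geodesics. Such foliations are sensitive to resonances, a difficulty which is familiar from Grad's discussion of toroidal equilibria \cite{Grad}. One way around it is to choose the surface first and to construct suitable currents afterwards. The present article concerns the direct problem, in which the currents are given and the surface is unknown. To our knowledge, the existence of smooth solutions to this problem has been open for coils without continuous symmetry.

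For a given current $J$ and a given pressure $p>0$ the equations read
\begin{align}\label{eq:system}
\begin{aligned}
\curl B&=J,&\quad \divv B&=0&\quad&\text{in }D,\\
B\cdot\nu&=0,& |B|^2&=2p&&\text{on }\partial D.
\end{aligned}
\end{align}
The unknowns are the magnetic field $B$ and the vacuum region $D\subset\R^3$, a bounded open set which contains the support of $J$ and has exterior unit normal $\nu$. The plasma occupies the complement of $D$. Thus the conductors are immersed in the plasma and insulated from it by their own field, as in the devices reviewed in \cite{MS}.

If $H$ denotes the Biot-Savart field of $J$, then \eqref{eq:system} is formally the optimality condition for
\begin{equation}\label{eq:energy_intro}
\text{minimize }\ \frac12\int_{\R^3}|B-H|^2\,dx+p\,\big|\{B\neq0\}\big|\ \text{ subject to }\ \divv B=0.
\end{equation}
This is an analogue of the Alt-Caffarelli functional \cite{AC} for divergence free fields. Its integrand is of the non-convex type studied by Kohn and Strang \cite{KS}. Minimizing sequences can develop fine mixtures of plasma and vacuum, so that the direct method only provides a minimizer of the relaxed functional.

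In a rough form our main result is the following.

\begin{theorem}\label{thm:intro}
Let $J$ consist of nonzero currents along finitely many disjoint smooth simple closed curves in $\R^3$. For every sufficiently large $p$, system \eqref{eq:system} has a solution with $C^\infty$ free boundary, in which $D$ consists of one solid torus around each curve. The field $B$, extended by zero, is the unique minimizer of \eqref{eq:energy_intro}. As a solution of \eqref{eq:system} it persists under all small perturbations of $J$.
\end{theorem}

The persistence is not tied to large pressures. It holds for every smooth solution whose field lines on $\partial D$ bend away from the plasma. Section \ref{sec_problem} contains the precise statements, in which we also allow for solid bodies and for gravity. Sections \ref{sec_degenerate} and \ref{sec_coercivity} show that an approximate solution with this sign of the curvature is close to an exact one. We apply this to thin tubes in Section \ref{sec_tubes} and prove minimality in Section \ref{sec_minimality}. Section \ref{sec_summary} describes the cases which remain open.

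\section{The free boundary problem}\label{sec_problem}

We first comment on related work, then fix the notion of solution and state our results.

\subsection{Previous work}

In the plane, the inverse and the direct shaping problem have been investigated by Henrot and Pierre \cite{HP89,HP91}. For two-dimensional and axisymmetric plasmas with an internal field we refer to Constantin, Drivas and Ginsberg \cite{CDG}.

Three-dimensional equilibria with sharp interfaces have been obtained by Bruno and Laurence \cite{BL} close to axial symmetry. Enciso, Luque and Peralta-Salas \cite{ELP} constructed them in analytic tori of any knot type, under a nondegeneracy assumption which includes a Diophantine condition. Their free boundary theorem is the closest result to ours that we know of. It starts from the plasma region and produces an external current sheet which holds it in equilibrium. As noted in \cite[Section 1.2]{ELP}, replacing the sheet by finitely many coils leaves an error in the boundary conditions which is small, but need not vanish.

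Smooth toroidal equilibria without continuous symmetry have recently been found by G\'omez-Serrano, Liehr and Taylor \cite{GLT}, by Landreman \cite{Landreman}, and for every knot type by Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP}. In \cite{Issan} a vacuum field is attached to explicit equilibria in a thin exterior layer. Also in these constructions the coils are not prescribed. Note that all of these three-dimensional results concern a magnetized plasma inside a torus. They are therefore not special cases of \eqref{eq:system}, where a field-free plasma lies outside.

For steady three-dimensional gravity waves, Iooss and Plotnikov \cite{IP} treat a similar degeneracy with the opposite sign of the coefficient $a$ defined below. In that case small divisors occur and parameters have to be excluded.

\subsection{Solutions with favourable curvature}

By \emph{data} we mean a triple $(J,K,Q)$ of the following kind. The current $J$ is a compactly supported, divergence free vector measure. The solid body $K$ is either empty or the closure of a smooth bounded open set, and $\partial K\cap\supp J=\emptyset$. Finally $Q\in C^\infty(\R^3)$. System \eqref{eq:system} corresponds to $K=\emptyset$ and $Q=2p$, while an affine $Q$ describes gravity. The field
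\[
H(x)=\frac1{4\pi}\int\frac{dJ(y)\times(x-y)}{|x-y|^3}
\]
is locally integrable and divergence free. Outside $\supp J$ it is smooth and curl free.

Let $D\supset K\cup\supp J$ be a smooth bounded open set and $\Omega:=D\setminus K$. There is a unique field $B_D=H+\nabla h$ with $h\in C^\infty(\overline\Omega)$ such that
\begin{equation}\label{eq:weak}
\int_\Omega B_D\cdot\nabla\zeta\,dx=0\quad\text{for all }\zeta\in C^\infty(\overline\Omega).
\end{equation}
Indeed, this is the Neumann problem $\Delta h=0$, $\partial_\nu h=-H\cdot\nu$, which is solvable on each component of $\Omega$ because $\divv H=0$. The field $B_D$ is divergence free and tangent to $\partial\Omega$, and it has the same curl and the same circulations as $H$.

\begin{definition}
We call $D$ a \emph{solution} for the data $(J,K,Q)$ if $|B_D|^2=Q$ on $\partial D$. It has \emph{favourable curvature} if
\begin{equation}\label{eq:a}
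a:=\tfrac12\partial_\nu\big(Q-|B_D|^2\big)>0\quad\text{on }\partial D.
\end{equation}
\end{definition}

For constant $Q$ one has $a=-\nu\cdot(B_D\cdot\nabla)B_D$. Condition \eqref{eq:a} then says that $D$ is strictly convex in the direction of the field. This is the classical stability condition of \cite{Cusp,BFKK}.

\subsection{Main results}

Let $\Gamma_1,\dots,\Gamma_l$ be disjoint, oriented, smooth simple closed curves with unit tangent $t$, and let $I_1,\dots,I_l>0$ and $\kappa\in[0,1)$. For $p>0$ we set $\rho_j:=I_j/(2\pi\sqrt{2p})$ and
\begin{equation}\label{eq:data}
J=\sum_jI_j\,t\,\mathcal H^1|_{\Gamma_j},\qquad K=\bigcup_j\{\dist(\cdot,\Gamma_j)\le\kappa\rho_j\},\qquad Q=2p,
\end{equation}
with the convention $K=\emptyset$ if $\kappa=0$. A field $\tilde B\in L^1_{loc}(\R^3;\R^3)$ is called \emph{admissible} if it is divergence free, vanishes on $K$ and satisfies $\tilde B-H\in L^2(\R^3\setminus K)$. Its energy is
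\[
\cE(\tilde B):=\frac12\int_{\R^3\setminus K}|\tilde B-H|^2\,dx+p\,\big|\{\tilde B\ne0\}\big|.
\]

\begin{theorem}\label{thm:links}
There exists $p_0$ such that for every $p\ge p_0$ the data \eqref{eq:data} have a solution $D$ with the following properties.
\begin{enumerate}[a)]
\item $D$ is a union of $l$ disjoint solid tori. The boundary of the $j$th one is a $C^\infty$ normal graph over $\{\dist(\cdot,\Gamma_j)=\rho_j\}$ of height $O(\rho_j\,p^{-1/4}\log p)$.
\item $D$ has favourable curvature.
\item The extension of $B_D$ by zero is the unique minimizer of $\cE$ among all admissible fields.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:persistence}
Let $D$ be a solution with favourable curvature for arbitrary data $(J,K,Q)$. Let $(J_n,K_n,Q_n)$ be data such that
\begin{enumerate}[(i)]
\item $J_n\overset{*}{\rightharpoonup}J$, with supports in a fixed compact subset of $D\setminus\partial K$,
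\item $K_n=\Psi_n(K)$ for smooth diffeomorphisms with $\norm{\Psi_n-\id}_{C^1(\R^3)}\to0$,
\item $Q_n\to Q$ in $C^\infty$ on a neighbourhood of $\partial D$.
\end{enumerate}
Then for all large $n$ these data have a solution $D_n$ with favourable curvature, and $\partial D_n\to\partial D$ in $C^\infty$.
\end{theorem}

\begin{remark}
For $\kappa>0$ the field $B_D$ of Theorem \ref{thm:links} is smooth and curl free in $\overline\Omega$. Together with the pressure $p-|B_D|^2/2$ it is a steady Euler flow which circulates around the solid rings $K$ and has zero pressure on $\partial D$. Hence Helmholtz flows exist around thin rings of any shape and any link type.
\end{remark}

\begin{remark}
For a single circular coil, uniqueness of the minimizer shows that $B_D$ is axisymmetric and poloidal. All field lines on $\partial D$ are then closed. Theorem \ref{thm:persistence} applies to this completely resonant configuration as well.
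\end{remark}

\section{A degenerate equation for the interface}\label{sec_degenerate}

Both theorems rely on one quantitative statement. Its constants must not depend on the size of $D$, since after rescaling the tubes of Theorem \ref{thm:links} become arbitrarily long.

\subsection{Approximate solutions}

Fix data $(J,K,Q)$ and a set $D$ as in Section \ref{sec_problem}. We write $\Sigma:=\partial D$ and $B_0:=B_D$, and denote by $d$ the signed distance to $\Sigma$, negative in $D$. We assume that there are positive constants $\delta$, $a_0$ and $L_0,L_1,\dots$ with the following properties.
\begin{enumerate}
\item[(H1)] The map $(y,s)\mapsto y+s\nu(y)$ is a diffeomorphism from $\Sigma\times(-\delta,\delta)$ onto $U:=\{|d|<\delta\}$, and $U$ does not meet $K\cup\supp J$.
\item[(H2)] For every $m$, the norms of $d,H,Q$ in $C^m(U)$ and of $B_0$ in $C^m(U\cap D)$ are at most $L_m$.
\item[(H3)] The function $a$ defined in \eqref{eq:a} satisfies $a\ge a_0$ on $\Sigma$.
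\end{enumerate}
In Sections \ref{sec_degenerate} and \ref{sec_coercivity} all constants depend only on $\delta$, $a_0$, $(L_m)_m$ and on the order of the norms involved. Appendix \ref{sec_appendix} lists the standard inequalities which we use with such constants.

We abbreviate $\norm{\cdot}_m:=\norm{\cdot}_{H^m(\Sigma)}$. For small $\eta\in C^\infty(\Sigma)$ let $D_\eta$ be the deformation of $D$ with boundary $\{y+\eta(y)\nu(y):y\in\Sigma\}$, and let $B_\eta:=B_{D_\eta}=H+\nabla h_\eta$. We have to find a zero of
\[
N(\eta)(y):=\tfrac12\big(Q-|B_\eta|^2\big)\big(y+\eta(y)\nu(y)\big),\qquad y\in\Sigma.
\]

\begin{proposition}\label{prop:main}
Assume (H1)--(H3). There are $\sigma>0$ and constants $C_k$ such that, if $\norm{N(0)}_8\le\sigma$, then there exists $\eta\in C^\infty(\Sigma)$ for which $D_\eta$ is a solution with favourable curvature and
\[
\norm{\eta}_k\le C_k\norm{N(0)}_k\quad\text{for all even }k\ge8.
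\]
\end{proposition}

The obstacle is the lack of ellipticity. Up to lower order terms, the linearization of $N$ has the symbol
\[
a+\frac{(B_0\cdot q)^2}{|q|},\qquad q\in T^*\Sigma.
\]
It is of order one along the field lines and of order zero across them. The direction in which it degenerates moves with $\eta$. Consequently the inverse does not recover the derivative lost by $N$, and the usual implicit function theorem does not apply.

On the other hand, by (H3) the two terms have the same sign. We show that this positivity is inherited by the nonlinear operator, in Sobolev norms of arbitrarily high order and on a neighbourhood which does not depend on the order. The existence argument then follows Kato's method for locally coercive equations \cite{Kato}. The estimate itself is in the spirit of Kohn and Nirenberg \cite{KN}. It uses Alinhac's good unknown \cite{Alinhac} and a change of variables which gains half a derivative, as in the work of Lannes \cite{Lannes} on water waves.

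\subsection{Transformation to a fixed domain}

We extend the normal by $\nu:=\nabla d$, and put
\[
S:=D\nu,\qquad V:=\{-\delta/2<d<0\},\qquad \Lambda_m:=\big(\norm{\eta}_m\norm{\eta}_{m-1}\big)^{1/2}.
\]
By \eqref{eq:extension} there is a linear extension $\bar\eta$ of $\eta$ to $\overline D$ which vanishes for $d\le-\delta/4$ and satisfies $\norm{\bar\eta}_{H^m(V)}\le C\Lambda_m$ for all $m\ge1$. From now on we assume
\begin{equation}\label{eq:small}
\eta\in C^\infty(\Sigma),\qquad\norm{\eta}_8\le\sigma_0,
\end{equation}
where $\sigma_0>0$ will be decreased finitely many times. Set
\[
\xi:=\bar\eta\,\nu,\qquad\Phi:=\id+\xi,\qquad A:=D\Phi,\qquad b:=B_\eta\circ\Phi,\qquad\beta:=b-B_0.
\]
Then $\Phi$ is a diffeomorphism from $\Omega$ onto $D_\eta\setminus K$. Since $H$ is curl free in $U$, the function
\[
u:=h_\eta\circ\Phi-h_0+\int_0^1H(x+s\xi)\cdot\xi\,ds
\]
is smooth on $\overline\Omega$ and satisfies $A^Tb=B_0+\nabla u$. In terms of one-forms this reads
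\begin{equation}\label{eq:du}
du=\beta\cdot dx+b\cdot d\xi.
\end{equation}
We change variables in \eqref{eq:weak} for $D_\eta$ and subtract \eqref{eq:weak} for $D$. This gives
\begin{equation}\label{eq:flux}
\int_\Omega\big(\det A\;A^{-1}b-B_0\big)\cdot\nabla\zeta\,dx=0\quad\text{for all }\zeta\in C^\infty(\overline\Omega).
\end{equation}
Finally, in $V$ the matrix
\begin{equation}\label{eq:G}
G:=Db\,A^{-1}=(DB_\eta)\circ\Phi\quad\text{is symmetric and trace free.}
\end{equation}

\begin{lemma}\label{lem:tame}
Under \eqref{eq:small} we have $\norm{\nabla u}_{L^2(\Omega)}\le C\Lambda_1$ and, for every $m\ge1$,
\begin{equation}\label{eq:tame}
\norm{\xi}_{H^m(V)}+\norm{\nabla u}_{H^{m-1}(V)}+\norm{\beta}_{H^{m-1}(V)}\le C\Lambda_m.
\end{equation}
In particular $\norm{\xi}_{C^3(V)}+\norm{\beta}_{C^3(V)}\le C\norm{\eta}_8$. Moreover, $N$ is continuous with respect to the $C^\infty$ topology.
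\end{lemma}

\begin{proof}
With $M:=\det A\,A^{-1}A^{-T}$, equation \eqref{eq:flux} becomes
\begin{equation}\label{eq:conormal}
\int_\Omega M\nabla u\cdot\nabla\zeta\,dx=-\int_\Omega(M-\id)B_0\cdot\nabla\zeta\,dx.
\end{equation}
The matrix $M-\id$ is small in $C^1$, vanishes for $d\le-\delta/4$ and satisfies $\norm{M-\id}_{H^{m-1}(V)}\le C\Lambda_m$. Testing with $u$ gives the first claim. By \eqref{eq:elliptic},
\[
\norm{\nabla u}_{H^{m-1}(V)}\le C\Lambda_m\big(1+\norm{\nabla u}_{L^\infty(V)}\big).
\]
For $m=3$ and small $\sigma_0$, the Sobolev inequality yields $\norm{\nabla u}_{L^\infty(V)}\le1$. This proves the bound on $\nabla u$ for all $m$. The bound on $\beta=A^{-T}(B_0+\nabla u)-B_0$ follows from \eqref{eq:chain}.

If $\eta_n\to\eta$ in $C^\infty$, then \eqref{eq:conormal} gives $\nabla u_n\to\nabla u$ in $L^2$. By \eqref{eq:tame} the convergence holds in $C^\infty(\overline V)$, and hence $N(\eta_n)\to N(\eta)$.
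\end{proof}

After decreasing $\sigma_0$ we may therefore assume that
\begin{equation}\label{eq:signs}
a_\eta:=\tfrac12\,\nu\cdot(\nabla Q)\circ\Phi-\nu\cdot Gb\ge\frac{a_0}2\ \text{ on }\Sigma,\qquad\mu:=1+\partial_\nu\bar\eta\ge\frac12\ \text{ in }V.
\end{equation}

\section{Coercivity and a finite-dimensional approximation}\label{sec_coercivity}

The proof of Proposition \ref{prop:main} is based on Lemmas \ref{lem:low} and \ref{lem:high}.

\subsection{The lowest order}

\begin{lemma}\label{lem:low}
Under \eqref{eq:small} there holds
\[
\int_\Sigma\big(N(\eta)-N(0)\big)\eta\ge a_0\norm{\eta}_0^2-C\norm{\eta}_8^3.
\]
\end{lemma}

\begin{proof}
We write $O_2$ for terms whose norm in $L^2(\Omega)$, or in $L^2(\Sigma)$ respectively, is at most $C\norm{\eta}_8^2$. Let $w:=u-B_0\cdot\xi$. By \eqref{eq:du} and the symmetry of $DB_0$ in $V$,
\[
\nabla w=\beta-(DB_0)\xi+(D\xi)^T\beta=\beta-(DB_0)\xi+O_2.
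\]
On $\Sigma$ we thus have
\begin{equation}\label{eq:low1}
N(\eta)-N(0)=\tfrac12\eta\,\partial_\nu Q-B_0\cdot\beta+O_2=a\eta-B_0\cdot\nabla w+O_2.
\end{equation}
In $\Omega$, with errors supported in $\overline V$,
\begin{align*}
\det A\;A^{-1}b-B_0&=\beta+(\divv\xi)B_0-(D\xi)B_0+O_2\\
&=\nabla w+\curl(B_0\times\xi)+O_2.
\end{align*}
We insert this into \eqref{eq:flux} with $\zeta=w$. Since $\nu\times(B_0\times\xi)=\eta B_0$ on $\Sigma$ and $\norm{\nabla w}_{L^2(\Omega)}\le C\norm{\eta}_8$, we obtain
\[
\int_\Omega|\nabla w|^2+\int_\Sigma\eta\,B_0\cdot\nabla w=O(\norm{\eta}_8^3).
\]
By \eqref{eq:low1}, the integral in the statement equals $\int_\Sigma a\eta^2+\int_\Omega|\nabla w|^2+O(\norm{\eta}_8^3)$.
\end{proof}

\subsection{Higher orders}

The vector fields $T_i:=e_i-\nu_i\nu$, $i=1,2,3$, are tangent to the level surfaces of $d$, and $\sum_iT_i^2$ is the Laplace-Beltrami operator on each of them. For even $k$ we set
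\[
P=P_k:=(T_1^2+T_2^2+T_3^2)^{k/2}.
\]

\begin{lemma}\label{lem:high}
For every even $k\ge8$ there are $c_k,C_k>0$ such that \eqref{eq:small} implies
\[
\int_\Sigma P_k\big(N(\eta)-N(0)\big)\,P_k\eta\ge c_k\norm{\eta}_k^2-C_k\norm{\eta}_0^2.
\]
\end{lemma}

It is essential that $\sigma_0$ is not decreased any further in this lemma.

\begin{proof}
We write $g=O_V(s)$ if $\norm{g}_{L^2(V)}\le Cs$, and $g=O_\Sigma(s)$ if $\norm{g}_{L^2(\Sigma)}\le Cs$. Let
\[
X:=\norm{\eta}_k+\norm{\beta}_{H^k(V)},\qquad\Lambda:=\Lambda_k,\qquad\Theta:=(X\Lambda)^{1/2},
\]
so that $\norm{\eta}_{k-1}\le\Lambda\le\Theta\le X$. Lemma \ref{lem:tame}, the trace inequality \eqref{eq:trace} and $\xi|_\Sigma=\eta\nu$ give
\begin{equation}\label{eq:lower}
\norm{\beta}_{H^{k-1}(\Sigma)}+\norm{\xi}_{H^{k-1}(\Sigma)}\le C\Theta.
\end{equation}
The good unknown is
\[
Y:=P\beta-G\,P\xi=P\beta+O_V(\Lambda).
\]

\textbf{Step 1.} We claim that
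\begin{equation}\label{eq:control}
X\le C\big(\norm{P\eta}_0+\norm{Y}_{L^2(V)}+\Lambda\big).
\end{equation}
By \eqref{eq:surface}, applied on each level surface, the right-hand side controls $\norm{\eta}_k$ and all tangential derivatives of $\beta$ up to order $k$. For the other derivatives we decompose $Db=\partial_\nu b\otimes\nu+\sum_iT_ib\otimes e_i$. The trace and the antisymmetric part of $G$ vanish by \eqref{eq:G}. This determines the scalar product and the vector product of $\partial_\nu b$ with the nonzero vector $A^{-T}\nu$. Hence
\[
\partial_\nu\beta=F(x,D\xi,T_1\beta,T_2\beta,T_3\beta)
\]
with a smooth function $F$. Here $F(x,0)=0$, because $B_0$ is curl and divergence free in $V$. We apply $k-1$ of the fields $T_i,\partial_\nu$ to this identity and use \eqref{eq:chain} and \eqref{eq:tame}. It follows that a derivative of $\beta$ of order $k$ with $j\ge1$ normal derivatives is bounded in $L^2(V)$ by those with $j-1$ normal derivatives, up to an error $C\Lambda$. Induction on $j$ gives \eqref{eq:control}.

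\textbf{Step 2.} We construct an approximate potential for $Y$. Let $P$ act on one-forms through Lie derivatives, so that it commutes with the exterior derivative. The Leibniz rule has the form
\[
P(f\,dg)=\sum T^\alpha f\;d(T^\gamma g).
\]
Here the sum runs over a fixed finite list of pairs of words in the $T_i$ with $|\alpha|+|\gamma|=k$. The terms with $|\gamma|=0$ add up to $Pf\,dg$, and those with $|\gamma|=k$ add up to $f\,d(Pg)$. Using this list we define
\[
w:=Pu-\sum_{|\gamma|\ge k-1}T^\alpha b\cdot T^\gamma\xi.
\]
We apply $P$ to \eqref{eq:du}. Since $P\xi\cdot db=(GP\xi)\cdot d\Phi$ by \eqref{eq:G}, the result is
\begin{equation}\label{eq:dw}
dw=Y\cdot d\Phi+R,
\end{equation}
where
\begin{align*}
R={}&\sum_{|\gamma|\ge1}T^\alpha\beta\cdot d(T^\gamma x)+PB_0\cdot d\xi\\
&+\sum_{1\le|\gamma|\le k-2}T^\alpha b\cdot d(T^\gamma\xi)-\sum_{|\gamma|=k-1}T^\gamma\xi\cdot d(T^\alpha b).
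\end{align*}
After writing $b=B_0+\beta$, each term of $R$ is linear or bilinear in $(\beta,\xi)$. Each factor $\beta$ or $\xi$ carries at most $k-1$ derivatives, and a bilinear term carries at most $k+1$ in total. A factor with at most two derivatives is bounded. If both factors have at least two, we apply \eqref{eq:product} to the second derivatives of $\beta$ and $\xi$, which are differentiated at most $k-3$ more times. Thus
\[
\norm{R}_{L^2(V)}\le C\big(\norm{\beta}_{H^{k-1}(V)}+\norm{\xi}_{H^{k-1}(V)}\big)\le C\Lambda.
\]
The restriction of $R$ to $T\Sigma$ contains only tangential derivatives. The same argument on $\Sigma$, together with \eqref{eq:lower}, therefore gives $R|_{T\Sigma}=O_\Sigma(\Theta)$.

The operator $P$ has no term of order zero, so $w=O_V(\Lambda)$ by \eqref{eq:tame}. Moreover $\nabla w=O_V(X)$ by \eqref{eq:dw}. By \eqref{eq:trace} we conclude
\begin{equation}\label{eq:w}
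w=O_V(\Lambda),\qquad w=O_\Sigma(\Theta).
\end{equation}

\textbf{Step 3.} We differentiate the equations. Formula \eqref{eq:chain}, applied to $G=(DB_0+D\beta)(\id+D\xi)^{-1}$ as a function of $(D\beta,D\xi)$, gives
\[
P(G-DB_0)=(PD\beta-G\,PD\xi)A^{-1}+O_V(X)=DY\,A^{-1}+O_V(X).
\]
The left-hand side is trace free. Consequently
\begin{equation}\label{eq:div}
\divv(\mu A^{-1}Y)=\mu\tr(DY\,A^{-1})+O_V(X)=O_V(X).
\end{equation}

On $\Sigma$ let $v:=A^{-1}b$. This field is bounded in $C^1$, and it is tangent to $\Sigma$ because $B_\eta$ is tangent to $\partial D_\eta$. Hence $b=(\id+\eta S)v+(\partial_v\eta)\nu$. The vector
\[
\mathbf n:=\nu-(\id+\eta S)^{-1}\nabla_\Sigma\eta
\]
is normal to $\partial D_\eta$ and satisfies $\mathbf n\cdot\nu=1$. Since $A\nu=\mu\nu$, it equals $\mu A^{-T}\nu$. We apply \eqref{eq:chain} to the identity $b\cdot\mathbf n=0$, regarding $b\cdot\mathbf n$ as a function of $(\beta,\eta,\nabla_\Sigma\eta)$. The commutator of $P$ and $\nabla_\Sigma$ has order $k$, so we find $\mathbf n\cdot P\beta=\partial_vP\eta+O_\Sigma(X)$. As $P\xi=O_\Sigma(X)$, this yields
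\begin{equation}\label{eq:kinematic}
\nu\cdot\mu A^{-1}Y=\mathbf n\cdot Y=\partial_vP\eta+O_\Sigma(X).
\end{equation}

Next, \eqref{eq:chain} and \eqref{eq:lower} imply
\[
P\big(N(\eta)-N(0)\big)=\tfrac12\,\nu\cdot(\nabla Q)\circ\Phi\;P\eta-b\cdot P\beta+O_\Sigma(\Theta).
\]
Evaluating \eqref{eq:dw} on $v$, and using $Av=b$ and $P\xi=\nu P\eta+O_\Sigma(\Lambda)$, we get
\[
\partial_vw=b\cdot P\beta-(\nu\cdot Gb)P\eta+O_\Sigma(\Theta).
\]
With $a_\eta$ from \eqref{eq:signs} the last two identities combine to
\begin{equation}\label{eq:dynamic}
P\big(N(\eta)-N(0)\big)=a_\eta P\eta-\partial_vw+O_\Sigma(\Theta).
\end{equation}

\textbf{Step 4.} We integrate by parts in $V$. The function $u$ is harmonic in the layer $\{-\delta<d<-\delta/4\}$, where $\xi=0$. By interior estimates, the inner boundary $\{d=-\delta/2\}$ therefore contributes at most $C\norm{\nabla u}^2_{L^2(\Omega)}\le C\Lambda^2$. Using \eqref{eq:dw}--\eqref{eq:kinematic} we obtain
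\begin{align*}
\int_V\mu|Y|^2&=\int_V\mu A^{-1}Y\cdot\nabla w+O(X\Lambda)\\
&=\int_\Sigma w\,\partial_vP\eta+O(X\Theta)=-\int_\Sigma P\eta\,\partial_vw+O(X\Theta).
\end{align*}
Hence \eqref{eq:dynamic} gives
\[
\int_\Sigma P\big(N(\eta)-N(0)\big)P\eta=\int_\Sigma a_\eta(P\eta)^2+\int_V\mu|Y|^2+O(X^{3/2}\Lambda^{1/2}).
\]
By \eqref{eq:signs}, \eqref{eq:control} and Young's inequality, the right-hand side is at least $cX^2-C\Lambda^2$. The lemma follows from the interpolation inequality $\Lambda^2\le\theta\norm{\eta}_k^2+C_\theta\norm{\eta}_0^2$ with small $\theta$.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Put $f:=N(0)$, which we may assume to be nonzero. With $C_8$ from Lemma \ref{lem:high} we define
\[
\langle g_1,g_2\rangle:=\int_\Sigma P_8g_1\,P_8g_2+\frac{C_8}{a_0}\int_\Sigma g_1g_2.
\]
Lemmas \ref{lem:low} and \ref{lem:high} show that, under \eqref{eq:small},
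\[
\langle N(\eta),\eta\rangle\ge c_8\norm{\eta}_8^2-C\norm{\eta}_8^3-C\norm{f}_8\norm{\eta}_8.
\]
Let $s:=4C\norm{f}_8/c_8$. If $\sigma$ is small, then $s\le\min\{\sigma_0,c_8/(4C)\}$, and therefore $\langle N(\eta),\eta\rangle>0$ whenever $\norm{\eta}_8=s$.

Let $W_n$ be the span of the first $n$ eigenfunctions of $\Delta_\Sigma$, and let $\Pi_n$ be the $L^2$-orthogonal projection onto $W_n$. It is also orthogonal for $\langle\cdot,\cdot\rangle$. Hence the continuous maps
\[
W_n\ni\eta\mapsto\tau\,\Pi_nN(\eta)+(1-\tau)\eta,\qquad\tau\in[0,1],
\]
have no zero with $\norm{\eta}_8=s$. By the homotopy invariance of the Brouwer degree there is $\eta_n\in W_n$ with $\norm{\eta_n}_8<s$ and $\Pi_nN(\eta_n)=0$.

For every even $k\ge8$ we have $P_k^2\eta_n\in W_n$, and thus $\int_\Sigma P_kN(\eta_n)\,P_k\eta_n=0$. Lemma \ref{lem:high} gives
\[
c_k\norm{\eta_n}_k^2\le C_k\norm{\eta_n}_0^2+C\norm{f}_k\norm{\eta_n}_k.
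\]
Since $\norm{\eta_n}_0\le s$, this implies $\norm{\eta_n}_k\le C\norm{f}_k$ with $C$ independent of $n$. A subsequence converges in $C^\infty$ to a function $\eta$ with the same bounds, and $N(\eta)=0$ by Lemma \ref{lem:tame}.

Finally, $Q-|B_\eta|^2$ vanishes on $\partial D_\eta$. Its derivative in the outward transversal direction $\nu$ is $2a_\eta>0$. Hence its normal derivative is positive as well.
\end{proof}

\subsection{Persistence}

\begin{proof}[Proof of Theorem \ref{thm:persistence}]
We use the fixed set $D$ as an approximate solution for the data $(J_n,K_n,Q_n)$. Let $H_n+\nabla h_n$ be the corresponding field in $D\setminus K_n$. By (i), $H_n\to H$ in $C^\infty$ near $\partial\Omega$. After multiplying $\Psi_n-\id$ by a cutoff function, we may assume for large $n$ that $\Psi_n$ is the identity near $\partial D$ and maps $\Omega$ onto $D\setminus K_n$.

The function $h_n\circ\Psi_n$ solves a conormal problem in $\Omega$. Its coefficient matrix converges uniformly to the identity, and its boundary datum converges uniformly to $-H\cdot\nu$. Hence $\nabla(h_n\circ\Psi_n)\to\nabla h$ in $L^2(\Omega)$. By regularity for the Neumann problem, $H_n+\nabla h_n\to B_D$ in $C^\infty$ on a collar of $\partial D$.

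It follows that (H1)--(H3) hold for large $n$ with constants independent of $n$, and that the corresponding errors $N(0)$ tend to zero in $C^\infty(\Sigma)$. Proposition \ref{prop:main} gives the result.
\end{proof}

\section{Thin tubes}\label{sec_tubes}

We now prove parts a) and b) of Theorem \ref{thm:links}. Set
\[
\eps:=(2p)^{-1/2},\qquad r_j:=\frac{I_j}{2\pi},\qquad\omega:=\eps^{1/2}|\log\eps|.
\]
The rescaling $B(x)\mapsto\eps B(\eps x)$ turns the data \eqref{eq:data} into the same currents along the curves $\Gamma_j/\eps$, with $Q=1$ and with the radii $r_j$ in place of $\rho_j$. The energy is only multiplied by a constant. In Sections \ref{sec_tubes} and \ref{sec_minimality} we work in the rescaled variables, $\eps$ is small, and constants are independent of $\eps$.

Let $\rho$ be the distance to the rescaled link. Fix $\rho_*\in(0,1/e)$ smaller than half the normal injectivity radius of the original link. A point $x$ with $0<\rho(x)\le\rho_*/\eps$ has a unique nearest point $y(x)$, which lies on some $\Gamma_j/\eps$. There we write $r:=r_j$ and $e_\theta:=t(y(x))\times\nabla\rho$.

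\subsection{The field of the coils}

The following estimate is classical in the theory of vortex filaments, cf. \cite{Saffman}. We include the short proof.

\begin{lemma}\label{lem:biot}
If $\rho_*$ is small enough, then
\begin{equation}\label{eq:biot}
\Big|H-\frac r\rho e_\theta\Big|\le C\eps\log\frac1{\eps\rho}\ \text{ for }0<\rho\le\frac{\rho_*}\eps,\qquad|H|\le C\eps\ \text{ for }\rho\ge\frac{\rho_*}\eps.
\end{equation}
For fixed $0<c_1<c_2$ and every $m$, the $C^m$ norm of $H-re_\theta/\rho$ on $\{c_1\le\rho\le c_2\}$ is $O(\eps|\log\eps|)$.
\end{lemma}

\begin{proof}
We first use the original variables. For $y\in\Gamma_j$ let $\ell$ be the tangent line at $y$. The field of the current $I_j$ along $\ell$ is
\[
H_y(x)=r_j\,\frac{t(y)\times(x-y)}{\dist(x,\ell)^2}.
\]
Suppose that $\lambda:=|x-y|$ is small and that $\dist(x,\ell)\ge\lambda/2$. Then $|x-y-st(y)|\ge(\lambda+|s|)/5$ for all $s\in\R$. If $c$ is the arclength parametrization of $\Gamma_j$ with $c(0)=y$, then
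\[
|c(s)-y-st(y)|\le Cs^2,\qquad|c'(s)-t(y)|\le C|s|.
\]
For $|s|\le s_0$, with $s_0$ small and fixed, the Biot-Savart integrands of the curve and of the line thus differ by at most $C/(\lambda+|s|)$. The remaining parts of the link and of $\ell$ contribute $O(1)$. Hence $|H(x)-H_y(x)|\le C\log(1/\lambda)$.

In the rescaled variables this becomes $|H-H_y|\le C\eps\log(1/(\eps|x-y|))$. The choice $y=y(x)$ gives the first part of \eqref{eq:biot}. The second part holds because the original field is bounded away from the link.

Now let $c_1\le\rho(x_0)\le c_2$ and $y=y(x_0)$. On the ball of radius $\rho(x_0)/4$ around $x_0$ the field $H-H_y$ is harmonic and of size $O(\eps|\log\eps|)$. Its derivatives at $x_0$ obey the same bound. Moreover, $H_y-re_\theta/\rho=O(\eps)$ in $C^m$ near $x_0$, since within bounded distance of $y$ the rescaled curve is $O(\eps)$-close to its tangent line in every $C^m$ norm.
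\end{proof}

\subsection{The approximate solution}

\begin{proof}[Proof of Theorem \ref{thm:links} a), b)]
We take $D=\{\rho<r\}$ as the reference set and write $B_0=H+\nabla h_0$. Let $s$ be the locally defined arclength parameter of $y(x)$. The field
\[
H^*:=r\,\nabla s\times\nabla\log\rho=\frac r\rho e_\theta+O(\eps)
\]
is divergence free and tangent to the level sets of $\rho$. Therefore $\int_\Omega H^*\cdot\nabla h_0=0$. If $\kappa=0$, this follows by first removing $\{\rho<\tau\}$ and then letting $\tau\to0$. Testing \eqref{eq:weak} with $h_0$ and using \eqref{eq:biot}, we find
\[
\norm{\nabla h_0}_{L^2(\Omega)}^2\le\norm{H-H^*}_{L^2(\Omega)}^2\le\frac C\eps\sum_j\int_0^{r_j}\eps^2\log^2(\eps\rho)\,\rho\,d\rho\le C\omega^2.
\]
The area of $\partial\Omega$ is $O(1/\eps)$. By Lemma \ref{lem:biot}, the Neumann datum $-H\cdot\nu$ is thus $O(\omega)$ in every $H^m(\partial\Omega)$. Summing the local estimates for the Neumann problem over a cover by balls of fixed radius gives
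\begin{equation}\label{eq:h0}
\norm{\nabla h_0}_{H^m(\Omega)}+\norm{\nabla h_0}_{C^m(\overline\Omega)}\le C_m\omega\quad\text{for all }m.
\end{equation}

It follows that (H1) and (H2) hold with $\delta=\frac12(1-\kappa)\min_jr_j$ and with bounds independent of $\eps$. Since $|re_\theta/\rho|=1$ on $\Sigma$, we also have
\[
a=\frac1r+O(\omega),\qquad\norm{N(0)}_m\le C_m\omega.
\]
For small $\eps$, Proposition \ref{prop:main} therefore provides a solution $D_\eta$ with favourable curvature and $\norm{\eta}_m\le C_m\omega$ for all $m$. In particular $|\eta|\le C\omega$, which is the bound stated in a).
\end{proof}

\section{Global minimality}\label{sec_minimality}

It remains to prove part c). We do so by a calibration, which amounts to solving the convex dual of the relaxed problem in the sense of \cite{KS}. Let $D_\eta$ be the solution found in Section \ref{sec_tubes}, and write $\Omega_\eta:=D_\eta\setminus K$ and $h:=h_\eta$.

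\begin{lemma}\label{lem:calibration}
For small $\eps$ there is a compactly supported Lipschitz function $\psi$ on $\R^3$ such that $Z:=H+\nabla\psi$ satisfies
\[
Z=B_\eta\ \text{ and }\ |Z|>1\quad\text{a.e. in }\Omega_\eta,\qquad|Z|<1\quad\text{outside }\overline{D_\eta}.
\]
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:h}
\norm{\nabla h}_{C^2(\overline{\Omega_\eta})}\le C\omega.
\end{equation}
In $V$ we have $(\nabla h)\circ\Phi=\beta+\nabla h_0+H-H\circ\Phi$, so that on $\Phi(V)$ the bound follows from Lemma \ref{lem:tame} and \eqref{eq:h0}. On $\Omega\setminus V$ we have $\nabla h=\nabla h_0+\nabla u$. The function $u$ is harmonic in $\Omega\cap\{d<-\delta/4\}$, has vanishing normal derivative on $\partial K$, and satisfies $\norm{\nabla u}_{L^2(\Omega)}\le C\omega$. Local estimates give \eqref{eq:h} there as well.

After subtracting a constant in each tube we may assume $|h|\le C\omega/\eps$ on $\partial D_\eta$. For $x\notin D_\eta$ with $\rho(x)<\rho_*/\eps$, let $\pi(x)$ be the point where the segment from $y(x)$ to $x$ meets $\partial D_\eta$, and let $\tau:=\rho-\rho\circ\pi$. The first derivatives of $\pi$ and $\tau$ are uniformly bounded, and so are their second derivatives where $\rho\le2r$.

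Choose a smooth $\chi$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[3/4,\infty)$. We set $\psi:=h$ in $\Omega_\eta$ and
\[
\psi:=\chi(\eps\rho/\rho_*)\,h\circ\pi+\chi(\tau)\,\tau\,(\partial_\rho h)\circ\pi\qquad\text{outside }D_\eta.
\]
We extend $\psi$ by zero to $\{\rho\ge\rho_*/\eps\}$ and in any Lipschitz way into $K$. Values and radial derivatives match on $\partial D_\eta$, so $\psi$ is of class $C^1$ outside $K$. By \eqref{eq:h},
\[
|\nabla\psi|\le C\omega\ \text{ outside }K,\qquad|D^2\psi|\le C\omega\ \text{ on }\{\rho\le2r\}\setminus(K\cup\partial D_\eta).
\]
Here the gradient of the first cutoff is $O(\eps)$, which compensates the size of $h$.

Outside $K$ we now distinguish three regions and use Lemma \ref{lem:biot}. Where $r/2\le\rho\le2r$, on both sides of $\partial D_\eta$ there holds
\[
\partial_\rho|Z|^2=-2r^2/\rho^3+O(\omega)<0.
\]
Since $Z$ is continuous and $|Z|=1$ on $\partial D_\eta$, both inequalities follow in this region. Where $0<\rho\le r/2$, the bound $\log(1/(\eps\rho))\le|\log\eps|+1/\rho$ gives
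\[
|Z|\ge(r-C\eps)/\rho-C\omega>1.
\]
In the remaining region $|Z|\le1/2+C\omega<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links} c)]
Let $B$ be the extension of $B_\eta$ by zero. By \eqref{eq:weak} it is admissible, and its energy is finite. If $\tilde B$ is another admissible field, then $\tilde B-B$ lies in $L^2(\R^3)$, is divergence free and vanishes on $K$. Therefore
\[
\int_{\R^3\setminus K}(\tilde B-B)\cdot\nabla\psi\,dx=0.
\]
In the rescaled variables $p=1/2$. We set $g(x,z):=\frac12|z-Z(x)|^2+\frac12\mathbf 1_{\{z\ne0\}}$. Since
\[
\tfrac12|z-H|^2=\tfrac12|z-Z|^2+(z-Z)\cdot\nabla\psi+\tfrac12|\nabla\psi|^2,
\]
we obtain
\[
\cE(\tilde B)-\cE(B)=\int_{\R^3\setminus K}g(x,\tilde B)-g(x,B)\,dx.
\]
The unique minimum point of $g(x,\cdot)$ is $Z(x)$ if $|Z(x)|>1$, and it is $0$ if $|Z(x)|<1$. By Lemma \ref{lem:calibration} it equals $B(x)$ for a.e. $x\notin K$. Thus $\cE(\tilde B)\ge\cE(B)$, with equality only if $\tilde B=B$ almost everywhere.
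\end{proof}

Theorem \ref{thm:intro} is the case $\kappa=0$ of Theorem \ref{thm:links}, combined with Theorem \ref{thm:persistence}.

\section{Summary and further questions}\label{sec_summary}

Under the sign condition \eqref{eq:a}, resonances on the interface do not obstruct the solvability of \eqref{eq:system}, and no further nondegeneracy assumption is needed. At high pressure every link of coils has a solution satisfying this condition, and the non-convex problem \eqref{eq:energy_intro} has this solution as its only minimizer.

\subsection{Open questions}

Theorem \ref{thm:links} does not cover low pressures. As $p$ decreases the tubes grow, and one expects them to touch and to form the cusps of \cite{Cusp}. We do not know whether cusped interfaces persist without symmetry. Nor do we know whether \eqref{eq:energy_intro} has a minimizer for every link and every $p$.

Our method also does not treat a bounded field-free plasma with smooth boundary which is surrounded by vacuum. If $Q$ is a positive constant, then $a<0$ at a point of the interface which is farthest from the origin. The two terms of the linearization then have opposite signs, and one has to expect small divisors as in \cite{IP}.

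\appendix

\section{Regarding the uniformity of constants}\label{sec_appendix}

Under (H1) and (H2), the set $\overline V$ can be covered by balls of a fixed small radius with bounded overlap. In each ball there are coordinates whose last component is $d$. All derivatives of the charts, of their inverses and of a subordinate partition of unity are uniformly bounded. The inequalities below follow from their Euclidean versions, see \cite{GT} and \cite[Chapter 13]{Taylor}, by summing the squared local estimates. Their constants therefore do not depend on the number of balls.

On $V$ and on $\Sigma$ one has the Sobolev inequality $\norm{g}_{C^m}\le C\norm{g}_{H^{m+2}}$ and the usual interpolation inequalities. Moreover,
\begin{gather}
\norm{g}_{L^2(\Sigma)}^2\le C\norm{g}_{L^2(V)}\norm{g}_{H^1(V)},\label{eq:trace}\\
\big\Vert|D^if|\,|D^jg|\big\Vert_{L^2}\le C\big(\norm{f}_{L^\infty}\norm{g}_{H^{i+j}}+\norm{g}_{L^\infty}\norm{f}_{H^{i+j}}\big).\label{eq:product}
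\end{gather}

Let $\mathcal D$ be a sum of compositions of $m\ge1$ of the fields $T_i,\partial_\nu$, where on $\Sigma$ only the $T_i$ are allowed. Let $F(x,z)$ be smooth with uniformly bounded derivatives for $|z|\le c$. If $\norm{g}_{C^1}\le c$, then
\begin{equation}\label{eq:chain}
\big\Vert\mathcal D\big(F(\cdot,g)-F(\cdot,0)\big)-\partial_zF(\cdot,g)\,\mathcal Dg\big\Vert_{L^2}\le C\norm{g}_{H^{m-1}}.
\end{equation}
Indeed, the chain rule leaves two kinds of terms. The first are bounded pointwise by a single derivative of $g$ of order at most $m-1$. The second contain at least two factors $Dg$, differentiated at most $m-2$ times in total. To these we apply the version of \eqref{eq:product} with several factors.

On each level surface $\Sigma_s=\{d=s\}$, $-\delta/2\le s\le0$, elliptic regularity for the Laplace-Beltrami operator gives
\begin{equation}\label{eq:surface}
\norm{g}_{H^k(\Sigma_s)}\le C\big(\norm{P_kg}_{L^2(\Sigma_s)}+\norm{g}_{L^2(\Sigma_s)}\big).
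\end{equation}

To extend $\eta$, we decompose it by the partition of unity. In each chart $(y',d)$ we apply the Fourier multiplier $\exp(d\sqrt{1-\Delta_{y'}})$, followed by a cutoff. This maps $H^{m-1/2}$ to $H^m$ for every $m\ge1$. Interpolation in each chart and the Cauchy-Schwarz inequality give
\begin{equation}\label{eq:extension}
\norm{\bar\eta}_{H^m(V)}^2\le C\norm{\eta}_m\norm{\eta}_{m-1}.
\end{equation}

Finally, let $M$, $f$ and $u$ be smooth with $\int_\Omega(M\nabla u-f)\cdot\nabla\zeta=0$ for all $\zeta\in C^\infty(\overline\Omega)$. Assume that $M-\id$ and $f$ vanish for $d\le-\delta/4$ and that $\norm{M-\id}_{C^1}\le1/2$. Then
\begin{equation}\label{eq:elliptic}
\norm{\nabla u}_{H^m(V)}\le C\big(\norm{f}_{H^m(V)}+\norm{M-\id}_{H^m(V)}\norm{\nabla u}_{L^\infty(V)}+\norm{\nabla u}_{L^2(\Omega)}\big).
\end{equation}
Locally this follows by induction on $m$. One applies the Caccioppoli inequality to the tangential derivatives of $u$ and recovers the normal derivatives from the equation. By \eqref{eq:product} the commutators are bounded by
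\[
C\big(\norm{\nabla u}_{H^{m-1}}+\norm{M-\id}_{H^m}\norm{\nabla u}_{L^\infty}\big).
\]
Only derivatives of $u$ occur, so no global Poincar\'e inequality is needed.

\begin{thebibliography}{99}

\bibitem{Alinhac} S. Alinhac, Existence d'ondes de rar\'efaction pour des syst\`emes quasi-lin\'eaires hyperboliques multidimensionnels, Comm. Partial Differential Equations 14 (1989), 173--230.

\bibitem{AC} H. W. Alt, L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{ACF} H. W. Alt, L. A. Caffarelli, A. Friedman, Axially symmetric jet flows, Arch. Ration. Mech. Anal. 81 (1983), 97--149.

\bibitem{Cusp} J. Berkowitz, K. O. Friedrichs, H. Goertzel, H. Grad, J. Killeen, E. Rubin, Cusped geometries, Proc. Second U.N. Int. Conf. on the Peaceful Uses of Atomic Energy, vol. 31, Geneva (1958), p. 171.

\bibitem{BFKK} I. B. Bernstein, E. A. Frieman, M. D. Kruskal, R. M. Kulsrud, An energy principle for hydromagnetic stability problems, Proc. Roy. Soc. London Ser. A 244 (1958), 17--40.

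\bibitem{BZ} G. Birkhoff, E. H. Zarantonello, Jets, Wakes, and Cavities, Academic Press (1957).

\bibitem{BL} O. P. Bruno, P. Laurence, Existence of three-dimensional toroidal MHD equilibria with nonconstant pressure, Comm. Pure Appl. Math. 49 (1996), 717--764.

\bibitem{CDG} P. Constantin, T. D. Drivas, D. Ginsberg, Flexibility and rigidity of free boundary MHD equilibria, arXiv:2108.05977.

\bibitem{ELP} A. Enciso, A. Luque, D. Peralta-Salas, MHD equilibria with nonconstant pressure in nondegenerate toroidal domains, arXiv:2104.08149.

\bibitem{EPP} A. Enciso, J. Pe\~nafiel-Tom\'as, D. Peralta-Salas, Counterexamples to Grad's conjecture of any knot type, arXiv:2611.21574.

\bibitem{GLS} P. R. Garabedian, H. Lewy, M. Schiffer, Axially symmetric cavitational flow, Ann. of Math. 56 (1952), 560--602.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, Springer (2001).

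\bibitem{GLT} J. G\'omez-Serrano, L. Liehr, M. A. Taylor, Counterexamples to Grad's conjecture, arXiv:2609.24739.

\bibitem{Grad} H. Grad, Toroidal containment of a plasma, Phys. Fluids 10 (1967), 137--154.

\bibitem{HP89} A. Henrot, M. Pierre, Un probl\`eme inverse en formage des m\'etaux liquides, RAIRO Mod\'el. Math. Anal. Num\'er. 23 (1989), 155--177.

\bibitem{HP91} A. Henrot, M. Pierre, About existence of equilibria in electromagnetic casting, Quart. Appl. Math. 49 (1991), 563--575.

\bibitem{IP} G. Iooss, P. I. Plotnikov, Small divisor problem in the theory of three-dimensional water gravity waves, Mem. Amer. Math. Soc. 200 (2009).

\bibitem{Issan} O. Issan, L. Jos\'e, M. Landreman, J. Citrin, B. Tracey, Non-axisymmetric MHD equilibria with an arbitrary number of field periods, arXiv:2611.07672.

\bibitem{Kato} T. Kato, Locally coercive nonlinear equations, with applications to some periodic solutions, Duke Math. J. 51 (1984), 923--936.

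\bibitem{KN} J. J. Kohn, L. Nirenberg, Non-coercive boundary value problems, Comm. Pure Appl. Math. 18 (1965), 443--492.

\bibitem{KS} R. V. Kohn, G. Strang, Optimal design and relaxation of variational problems I--III, Comm. Pure Appl. Math. 39 (1986), 113--137, 139--182, 353--377.

\bibitem{Landreman} M. Landreman, Analytic toroidal 3D MHD equilibria and steady Euler flows with invariant surfaces, arXiv:2609.26742.

\bibitem{Lannes} D. Lannes, Well-posedness of the water-waves equations, J. Amer. Math. Soc. 18 (2005), 605--654.

\bibitem{MS} A. I. Morozov, V. V. Savel'ev, On Galateas -- magnetic traps with plasma-embedded conductors, Phys. Usp. 41 (1998), 1049--1089.

\bibitem{Saffman} P. G. Saffman, Vortex Dynamics, Cambridge University Press (1992).

\bibitem{Taylor} M. E. Taylor, Partial Differential Equations III. Nonlinear Equations, 2nd edition, Springer (2011).

\end{thebibliography}
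\end{document}
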